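\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\e{\varepsilon}
\def\d{\delta}
\def\l{\lambda}
\def\s{\sigma}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\qed{\hfill{\em q.e.d.}\par\vspace{2mm}}
\def\proof{\noindent{\underline{\sf Proof}\hspace{2mm}}}
\newcommand{\proofof}[1]{\noindent{\underline{\sf Proof of Theorem #1}\hspace{2mm}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multiplicity of standing waves\\ for the FitzHugh--Nagumo system}
\author{Claude}
\date{Autonomous unpublished manuscript}
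\maketitle

{\small {\sc\noindent Abstract.} -
We ask whether the system $-\Delta u=u(u-a)(1-u)-v$,
$-\Delta v=\d(u-\gamma v)$ in $\R^N$, with $N\ge2$ and $0<a<1/2$, has
infinitely many solutions vanishing at infinity. We prove that it does
whenever $\d$ is below a bound depending only on $N$ and $a$, and
$0\le\d\gamma<a+2\sqrt\d$: for the same values of the parameters there is,
for every $k$, a solution with exactly $k$ spikes. The range is exact,
since no solution with two or more separated spikes exists when
$\d\gamma\ge a+2\sqrt\d$. The spikes are located by maximizing a
constrained energy, and the method also yields a solution with a
half-infinite row of spikes.}

\section{Introduction}

The subject of this paper is the number of solutions of the
FitzHugh--Nagumo system
$$
(S)\qquad\qquad
\left\{\begin{array}{ll}
-\Delta u=f(u)-v & \mbox{in }\R^N\\
-\Delta v=\d(u-\gamma v) & \mbox{in }\R^N,
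\end{array}\right.
\qquad f(u)=u(u-a)(1-u),
$$
where $N\ge2$, $0<a<1/2$, $\d>0$ and $\gamma\ge0$. A nontrivial classical
solution such that $u,v\to0$ as $|x|\to\infty$ is called a {\em standing
wave}.

The model comes from the theory of nerve conduction (\cite{F}, \cite{NAY})
and has become a standard description of excitable media. After a dilation
of the space variable, $(S)$ gives the steady states of an activator $u$ and
an inhibitor $v$ whose diffusion coefficients have ratio $\d$, and standing
waves are the localized patterns of the medium.

The problem is variational, because $v$ can be eliminated at the price of a
nonlocal term, but the usual routes to multiplicity are closed. Translation
invariance destroys the Palais--Smale condition. Radial symmetry restores
compactness, yet $f$ is not odd, so the symmetric minimax theorems do not
apply to radial functions either. Moreover, the nonlocal operator satisfies a
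maximum principle only for some values of the parameters (\cite{dFM}).

Existence has been widely studied. We refer to \cite{KM} for bounded domains,
to \cite{RS} and \cite{CT} for radial solutions in $\R^N$, to \cite{CC} for
pulses on the line, and to \cite{dOAS} for recent work with other
nonlinearities. On the line $(S)$ is a Hamiltonian system, and infinitely many
solutions with several fronts have been obtained in \cite{CS} when the
equilibria are saddle-foci.

In higher dimension, solutions with several spikes have been found by singular
perturbation: in \cite{WW1} and \cite{DY} on bounded domains, and in
\cite{WW2} in the whole space. A spike is a copy of the positive radial
solution $w$ of $-\Delta w=f(w)$ vanishing at infinity. To be precise, for
$\eta>0$ we call a standing wave a {\em $(k,\eta)$-wave} if there are points
$y_1,\ldots,y_k\in\R^N$ such that
$$
|y_i-y_j|\ge\frac1\eta\quad\mbox{for }i\ne j,\qquad\qquad
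\sup_{x\in\R^N}\Big|u(x)-\sum_{i=1}^kw(x-y_i)\Big|\le\eta .
$$
The result closest to ours is due to Wei and Winter \cite{WW2}, and in these
terms it reads as follows.

\begin{teo}\label{TWW}
Let the product $\d\gamma\in(0,a)$ be kept fixed and let $\eta>0$. For every
$k$ there is $\d_k>0$ such that $(S)$ has a $(k,\eta)$-wave for $\d<\d_k$. As
$\d\to0$ the rescaled centres approach a configuration of $k$ points in which
the minimal distance occurs the largest possible number of times.
\end{teo}

Since $\d_k$ depends on $k$, this theorem gives a given system only finitely
many waves. Furthermore it requires $\gamma$ to be of order $1/\d$, and so it
does not cover the natural limit in which the kinetics is fixed and the
activator diffuses slowly. It leaves open whether one and the same system
$(S)$ carries waves with arbitrarily many spikes. For $N\ge2$ we know of no
value of the parameters for which infinitely many geometrically distinct
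standing waves had been found.

A question of the same kind has been answered for the scalar equation
$-\Delta u+V(x)u=u^p$ by Cerami, Passaseo and Solimini \cite{CPS}. Their method
was developed for nodal solutions by Cerami, Molle and Passaseo \cite{CMP};
see also \cite{AW}, \cite{ZZ}. One prescribes the barycenters of $k$ bumps,
optimizes the remaining variables, and then {\em maximizes} the energy over the
barycenters. If $V$ tends to its limit slowly and from above, a new bump placed
far away raises the maximum by strictly more than its own energy. This
inequality keeps the bumps from escaping and also from colliding, and neither
conclusion depends on $k$.

System $(S)$ has constant coefficients, so there is no potential to hold the
bumps. We show that the tails which the spikes generate through the inhibitor
can take its place, and we determine exactly when they do.

\begin{teo}\label{T1}
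For every $\eta>0$ there is $\bar\d=\bar\d(N,a,\eta)>0$ with the following
property. If $0<\d<\bar\d$, $\gamma\ge0$ and
$$
(*)\qquad\qquad\qquad\d\gamma<a+2\sqrt\d,\qquad\qquad\qquad
$$
then $(S)$ has a $(k,\eta)$-wave for every $k\ge1$. In particular, $(S)$ has
infinitely many standing waves, no two of which are related by a rigid motion.
\end{teo}

\begin{teo}\label{T2}
There are $\eta_0,\d_0>0$, depending only on $N$ and $a$, such that, if
$0<\d<\d_0$ and $\d\gamma\ge a+2\sqrt\d$, then $(S)$ has no $(k,\eta_0)$-wave
with $k\ge2$.
\end{teo}

\begin{teo}\label{T3}
Under the assumptions of Theorem \ref{T1} there are a bounded solution $(u,v)$
of $(S)$ and points $y_1,y_2,\ldots$, ordered along a half-line, such that
$$
\frac1\eta\le\inf_i|y_{i+1}-y_i|\le\sup_i|y_{i+1}-y_i|<\infty,\qquad
\sup_{x\in\R^N}\Big|u(x)-\sum_{i=1}^\infty w(x-y_i)\Big|\le\eta ,
$$
and $u,v$ decay exponentially with the distance from the half-line.
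\end{teo}

\begin{rem}{\em
The bound $\bar\d$ depends neither on $k$ nor on $\gamma$. Condition $(*)$
contains the range of Theorem \ref{TWW}, and it holds for any fixed
$\gamma\ge0$ once $\d$ is small. Its negation is the condition under which the
linear part of $(S)$ obeys the maximum principle of de Figueiredo and Mitidieri
\cite{dFM}.}
\end{rem}

\begin{rem}{\em
The spikes in Theorem \ref{T1} lie on a line, so in general our solutions
differ from those of Theorem \ref{TWW}. Theorem \ref{T2} allows any position of
the spikes, but it does not concern standing waves of other shapes. Stability
is not studied here.}
\end{rem}

The proof takes from \cite{CPS}, \cite{CMP} the barycenter constraints, the
maximization over the centres, and the double use of a strict inequality
between the maxima. In those papers the inner step is a minimization,
controlled by truncations and by the maximum principle, and the nonlocal term
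rules these tools out. We use instead a contraction in the uniform norm, as is
done for many spikes in \cite{LNW}, \cite{AW}. Two further difficulties are
specific to $(S)$. First, any group of spikes can drift away from the others,
so the inequality is needed for all splittings, as in the
concentration-compactness method \cite{L}. Second, for bounded $\gamma$ the
nonlocal term is not a small perturbation in the uniform norm. It becomes small
on functions that decay away from a line, and this is why we align the spikes.

\vspace{2ex}
Section 2 fixes the notation, turns $(S)$ into an integral equation and
restates Theorem \ref{T1} more precisely. Section 3 treats the problem with
prescribed centres, and in Section 4 its energy is maximized over the centres.
Section 5 shows that for small $\d$ the maximizing centres stay apart,
uniformly in $k$. Section 6 contains the proofs of Theorems \ref{T1}, \ref{T3}
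and \ref{T2}.

\section{Notation and variational framework}

The following conventions hold in all that follows.
{\small
\begin{itemize}
\item $|\cdot|_q$ is the norm of $L^q(\R^N)$, and also the $\ell^q$ norm of a
finite family of numbers. Integrals with no domain are taken over $\R^N$, and
$B_r(y)$ is the open ball with centre $y$ and radius $r$.
\item $e=(1,0,\ldots,0)$, $\A=\R e$, $\A_\pm=\{te:\pm t\ge0\}$ and
$D_\pm(x)=\dist(x,\A_\pm)$.
\item $X$ is the space of the bounded continuous functions that depend only on
$x_1$ and $\dist(x,\A)$, with the norm $|\cdot|_\infty$.
\item $\kappa=\sqrt a$, $\beta=\d\gamma$, $\e=\d^{1/4}$. The number $\d$ is
always assumed to be below a bound depending only on $N$ and $a$.
\item $g(t)=f(t)+at=t^2(1+a-t)$ and $\Phi(t)=\int_0^tg$.
\item $C,c$ are positive constants depending only on $N$ and $a$. The constants
$C_*,c_*$ may also depend on $\d$, $\gamma$ and on the number $L$ introduced
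below. {\em No constant depends on the number or on the position of the
spikes.}
\end{itemize}}

The next two lemmas collect known facts. For the first see \cite{BL},
\cite{GNN} and, for uniqueness and nondegeneracy, \cite{LR}. (A rescaling turns
$f$ into $-t^3+t^2-\mu t$ with $\mu=a/(1+a)^2\in(0,2/9)$, which is in the range
of \cite{LR}.) The second follows from formula (\ref{G}) and from the
asymptotics of the Bessel functions $K_\nu$, see \cite[\S10.40]{DLMF}.

\begin{lemma}\label{Lw}
The equation $-\Delta w=f(w)$ has a unique positive radial solution vanishing
at infinity. It satisfies $w(0)<1$, $w'(r)<0$ for $r>0$, and
\beq\label{w}
c\le w(x)(1+|x|)^{\frac{N-1}2}e^{\kappa|x|}\le C .
\eeq
The kernel of $-\Delta-f'(w)$ in $L^2(\R^N)$ is spanned by
$\partial_1w,\ldots,\partial_Nw$.
\end{lemma}

\begin{lemma}\label{LG}
For a complex number $z$ with $\re z>0$ and $\re z^2>0$, the kernel of
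$(-\Delta+z^2)^{-1}$ is
\beq\label{G}
G_z(x)=\int_0^\infty(4\pi t)^{-N/2}e^{-\frac{|x|^2}{4t}-z^2t}\,dt .
\eeq

i) $|G_z|\le G_s$ and $|\nabla G_z|\le|\nabla G_s|$, where
$s=(\re z^2)^{1/2}$.

ii) For $s,s'>0$, the functions $G_s$ and $G_s*G_{s'}$ are positive and
radially decreasing, $G_s(x)=s^{N-2}G_1(sx)$, and
$$
\int G_se^{\frac45s|x|}\le\frac C{s^2},\qquad
\int|\nabla G_s|e^{\frac45s|x|}\le\frac Cs,\qquad
\int_{\R^{N-1}}G_s\,dx_1\cdots dx_{N-1}\le\frac1{2s}.
$$

iii) As $|x|\to\infty$,
$G_z(x)\sim c_Nz^{\frac{N-3}2}|x|^{-\frac{N-1}2}e^{-z|x|}$ with $c_N>0$. For
$s>0$, also $|\nabla G_s|\sim sG_s$ and $G_s*G_s\sim\frac{|x|}{2s}G_s$.
\end{lemma}

For a finite set $Y\subset\R^N$ whose points have mutual distances at least
$L\ge2$, we put
$$
w_y=w(\cdot-y),\qquad W_Y=\sum_{y\in Y}w_y,\qquad
\ell=e^{-\frac34\kappa L}.
$$
The sum $\sum_{y\in Y}e^{-\kappa|x-y|/5}$ is bounded by $C$, and
$w_yw_{y'}\le C\ell\,e^{-\kappa(|x-y|+|x-y'|)/4}$ for $y\ne y'$. Hence
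\beq\label{W}
W_Y(x)\le Ce^{-\frac45\kappa\dist(x,Y)},\qquad
\sum_{y\ne y'}w_yw_{y'}\le C\ell,\qquad
\int w_yW_{Y\setminus\{y\}}\le C\ell .
\eeq
In particular $W_{Y\setminus\{y\}}\le C\ell$ on $B_1(y)$. Since $w(0)<1$, we also
have $W_Y\le1$ when $L$ is large.

\vspace{2ex}
We now invert the linear part of $(S)$. Let $\tau$ be a root of least modulus
of $\tau(a-\beta-\tau)=\d$, so that $|\tau|\le\sqrt\d$. Define $\s_1,\s_2$,
with positive real parts, by
$$
\s_1^2=a-\tau,\qquad\s_2^2=\beta+\tau .
$$
Then $(t+a)(t+\beta)+\d=(t+\s_1^2)(t+\s_2^2)$, and there are three cases:
$$
\begin{array}{lll}
{\rm (I)}&\beta\le a-2\sqrt\d:&\tau>0,\quad 0<\s_2\le\s_1;\\
{\rm (II)}&|\beta-a|<2\sqrt\d:&\s_2=\overline{\s_1}\notin\R;\\
{\rm (III)}&\beta\ge a+2\sqrt\d:&\tau<0,\quad\kappa<\s_1\le\s_2 .
\end{array}
$$
Condition $(*)$ means that (I) or (II) holds. We set
$$
s_i=(\re\s_i^2)^{1/2},\qquad\s=\min_i\re\s_i,\qquad\nu=\tfrac34\s,\qquad
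\omega_Y(x)=e^{-\nu\dist(x,Y)} .
$$
In all cases, for small $\d$,
\beq\label{roots}
|\s_1-\kappa|\le C\sqrt\d,\qquad|\tau|\le s_2^2,\qquad
\nu\le\tfrac45\min\{\kappa,s_1,s_2\}.
\eeq
Indeed, $s_2^2=\beta+\tau\ge\tau$ in case (I), and $s_2^2\ge a-\sqrt\d$ in the
other cases.

Let $\rho$ be bounded. The determinant of the symbol of the system
$-\Delta u+au+v=\rho$, $-\Delta v+\beta v=\d u$ is at least $\d$. Thus this
system has exactly one bounded solution, namely
\beq\label{H}
u=H*\rho,\qquad v=\d\,G_{\s_1}*G_{\s_2}*\rho,\qquad\mbox{where}\quad
H=G_{\s_1}-\tau\,G_{\s_1}*G_{\s_2}.
\eeq
The kernel $H$ is real and radial. By elliptic regularity, the bounded
classical solutions of $(S)$ correspond exactly to the bounded solutions of
\beq\label{E}
u=H*g(u).
\eeq
Notice that $w=G_\kappa*g(w)$.

\begin{lemma}\label{LH}
For all $\gamma\ge0$ and small $\d$,
\beq\label{H1}
\int\big(|H|+(1+|x|)|\nabla H|\big)e^{\nu|x|}\le C\quad\mbox{in case (III)},
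\eeq
\beq\label{H2}
\int\big(|H|+|\nabla H|\big)e^{\nu|x|}\le C\quad\mbox{in all cases}.
\eeq
If moreover $Y\subset\A$, then
\beq\label{H3}
|H-G_\kappa|*W_Y\le C\e\quad\mbox{in }\R^N .
\eeq
\end{lemma}

\proof
We have $|H|\le G_{s_1}+|\tau|G_{s_1}*G_{s_2}$, and a similar bound for
$|\nabla H|$ with $|\nabla G_{s_1}|$ in place of $G_{s_1}$. By Lemma \ref{LG}
and (\ref{roots}), the integral in (\ref{H2}) is at most
$C(1+|\tau|/s_2^2)\le C$. In case (III) we have
$(1+|x|)e^{\nu|x|}\le Ce^{\frac45s_1|x|}$ and $s_1\le s_2$, so the same
computation gives (\ref{H1}).

To prove (\ref{H3}), write
$H-G_\kappa=\tau\,G_{\s_1}*(G_\kappa-G_{\s_2})$. Since $N\ge2$ and
$Y\subset\A$, (\ref{W}) gives $W_Y\le Ce^{-\frac45\kappa|x_N|}$. The last
inequality in Lemma \ref{LG} ii) then yields $G_{s_2}*W_Y\le C/s_2$. Therefore
$$
|H-G_\kappa|*W_Y\le C|\tau|(1+1/s_2)\le C|\tau|^{1/2}\le C\e .
$$
\qed

\begin{lemma}\label{Ldec}
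There are $r_0=r_0(N,a)>0$ and a kernel $\Gamma\ge0$, depending on $\d,\gamma$,
with $\int\Gamma e^{\nu|x|}\le C$, for which the following holds. If
$|u-W_Y|_\infty\le r_0$ and $u=H*(g(u)+h)$ with $h$ bounded, then
\beq\label{dec}
|u|\le\Gamma*(W_Y+|h|).
\eeq
In particular, if $|h|\le CW_Y$ and $Y$ has $k$ points, then
$|u|\le C\omega_Y$ and $|u|_1\le Ck$.
\end{lemma}

\proof
Since $u^2\le(W_Y+r_0)|u|$ and $|u|\le C$, there is $C_1=C_1(N,a)\geq1$ such
that
$$
|u|\le C_1|H|*(W_Y+|h|)+C_1r_0|H|*|u| .
$$
By (\ref{H2}) we can choose $r_0$ so that $C_1r_0\int|H|e^{\nu|x|}\le1/2$.
Iterating, and using that $u$ is bounded, we get (\ref{dec}) with
$\Gamma=C_1\sum_{n\ge0}(C_1r_0)^n|H|^{*(n+1)}$. The last statement follows from
$W_Y\le C\omega_Y$ and $\omega_Y(x-z)\le e^{\nu|z|}\omega_Y(x)$.
\qed

We also require $r_0\le\min\{a,w(e)\}/2$. Then, if $W_Y\le1$ and
$|u-W_Y|_\infty\le r_0$,
\beq\label{gpos}
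0\le g(u)\le Cu^2\quad\mbox{in }\R^N,\qquad\qquad
g(u)\ge c\quad\mbox{in }\bigcup_{y\in Y}B_1(y).
\eeq

It is convenient to regard the energy as a function of the source
$\rho\in L^1\cap L^\infty$:
$$
J(\rho)=\frac12\int\rho u-\int\Phi(u),\qquad u=H*\rho .
$$
By (\ref{H}), this equals the usual functional
$\int\big(\frac12|\nabla u|^2+\frac12uv-\int_0^uf\big)$. Since $H$ is even,
\beq\label{Jdiff}
J(\rho)-J(\tilde\rho)=\frac12\int(\rho+\tilde\rho)(u-\tilde u)
-\int\big(\Phi(u)-\Phi(\tilde u)\big).
\eeq
Suppose that $\rho_t$ depends continuously on $t$ in $X$, that $|\rho_t|$ has a
bounded integrable majorant independent of $t$, and that $u_t=H*\rho_t$ is a
$C^1$ curve in $X$. Then (\ref{Jdiff}) and dominated convergence give
\beq\label{dJ}
\frac d{dt}J(\rho_t)=\int\big(\rho_t-g(u_t)\big)\dot u_t .
\eeq

Finally we describe the admissible configurations. For $L\ge2$ and $k\ge1$ let
$$
\cK_k=\{Y\subset\A\ :\ Y\mbox{ has $k$ points, with mutual distances}\ge L\}.
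$$
We identify $\cK_k$ with a closed subset of $\R^k$ by listing the points from
left to right. The distances between consecutive points are the {\em gaps} of
$Y$. Fix a radial function $\chi\in C_0^\infty(B_1(0))$ with $\chi\ge0$ and
$\chi\not\equiv0$. For $Y\in\cK_k$, $\l\in\R^Y$ and $u\in X$ put
$$
\zeta(x)=x_1\chi(x),\quad\zeta_y=\zeta(\cdot-y),\quad
Z_\l=\sum_{y\in Y}\l_y\zeta_y,\quad B(u)=\Big(\int u\zeta_y\Big)_{y\in Y}.
$$
The condition $B(u)=0$ says that, near each $y\in Y$, the weighted barycenter
of $u$ is $y$. We have $|Z_\l|\le C|\l|_\infty W_Y$ and, because $w'<0$,
\beq\label{c0}
\int w\zeta=0,\qquad c_0:=\int w\,\partial_1\zeta=-\int\zeta\,\partial_1w>0 .
\eeq

Theorems \ref{T1} and \ref{T3} will be deduced from the following statement.

\begin{teo}\label{T4}
For every $\eta>0$ there are $L\ge1/\eta$ and $\bar\d>0$, depending only on
$N,a,\eta$, with the following property. If $\d<\bar\d$, $\gamma\geq0$ and $(*)$
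holds, there is $R_*$ such that, for every $k\ge1$, one can find
$Y_k\in\cK_k$ with all gaps in $(L,R_*]$ and a solution $u_k\in X$ of (\ref{E})
satisfying
$$
|u_k-W_{Y_k}|_\infty\le\eta,\qquad|u_k|\le C\omega_{Y_k}.
$$
\end{teo}

\section{The constrained problem around a fixed set of points}

In this section $Y\in\cK_k$ is given. We solve (\ref{E}) near $W_Y$ under the
barycenter constraints, up to Lagrange multipliers, and we compute how the
energy of the solution depends on $Y$. The space $X\times\R^Y$ carries the norm
$\|(u,\l)\|=|u|_\infty+|\l|_\infty$, and we write
$$
\theta=\ell+\e .
$$
Thus $\theta$ is small exactly when $L$ is large and $\d$ is small.

\begin{lemma}\label{Llin}
If $L$ is larger than a constant depending only on $N$ and $a$, then for all $k$
and all $Y\in\cK_k$ the operator
$$
\Lambda(\phi,\l)=\big(\phi-G_\kappa*(g'(W_Y)\phi+Z_\l),\ B(\phi)\big)
$$
is an isomorphism of $X\times\R^Y$, and $\|\Lambda^{-1}\|\le C$.
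\end{lemma}

\proof
Since $g'(W_Y)$ vanishes at infinity and $G_\kappa\in W^{1,1}$, $\Lambda$ is a
compact perturbation of the identity. It is therefore enough to prove the a
priori bound. If it fails, there are sets $Y_n$, whose minimal gaps tend to
infinity, and pairs with $\|(\phi_n,\l_n)\|=1$ and
$\|\Lambda(\phi_n,\l_n)\|\to0$. The functions
$$
\psi_n=G_\kappa*(g'(W_{Y_n})\phi_n+Z_{\l_n})
$$
are uniformly bounded and uniformly Lipschitz, and
$|\phi_n-\psi_n|_\infty\to0$.

Choose any $y_n\in Y_n$. Along a subsequence,
$\psi_n(\cdot+y_n)\to\psi\in X$ locally uniformly and $(\l_n)_{y_n}\to\bar\l$,
with
$$
\psi=G_\kappa*(g'(w)\psi+\bar\l\zeta),\qquad\int\psi\zeta=0 .
$$
Hence $\psi$ decays exponentially and $-\Delta\psi-f'(w)\psi=\bar\l\zeta$.
Testing with $\partial_1w$ and using (\ref{c0}) we get $\bar\l=0$. By Lemma
\ref{Lw} and the symmetry of $X$, $\psi$ is a multiple of $\partial_1w$, and the
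constraint gives $\psi=0$.

The points $y_n$ being arbitrary, $|\l_n|_\infty\to0$, and $\phi_n\to0$
uniformly on $\{\dist(\cdot,Y_n)\le R\}$ for every $R$. Outside this set
$|g'(W_{Y_n})|\le Ce^{-\frac45\kappa R}$. Thus
$|g'(W_{Y_n})\phi_n|_\infty\to0$. It follows that $\psi_n$ and $\phi_n$ tend to
zero uniformly, which contradicts the normalization.
\qed

To compare different configurations later on, we allow a source $h\in X$ and a
defect $b\in\R^Y$ in the constraints:
$$
(P_{h,b})\qquad\qquad u=H*\big(g(u)+Z_\l+h\big),\qquad B(u)=b .\qquad\qquad
$$

\begin{prop}\label{Psol}
There are $r\in(0,r_0]$ and $r_1>0$, depending only on $N$ and $a$, such that,
if $\theta+\|(h,b)\|\le r_1$, then for all $k$ and all $Y\in\cK_k$ problem
$(P_{h,b})$ has exactly one solution with $\|(u-W_Y,\l)\|\le r$. It satisfies
\beq\label{est}
\|(u-W_Y,\l)\|\le C\big(\theta+\|(h,b)\|\big),
\eeq
where $\theta$ can be replaced by $\e$ if $k=1$. The solution is a $C^1$
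function of $(Y,h,b)$, and its derivative with respect to $(h,b)$ has norm at
most $C$.
\end{prop}

\proof
Put $\cN(u,\l)=\big(u-H*(g(u)+Z_\l),B(u)\big)$, so that $(P_{h,b})$ reads
$\cN(u,\l)=(H*h,b)$. The operator $\Lambda-\cN'(u,\l)$ has second component
zero, and its first component at $(\phi,\tilde\l)$ is
$$
H*\big((g'(u)-g'(W_Y))\phi\big)
+(H-G_\kappa)*\big(g'(W_Y)\phi+Z_{\tilde\l}\big).
$$
Since $|g'(W_Y)|\le CW_Y$, Lemma \ref{LH} gives
$\|\Lambda-\cN'(u,\l)\|\le C(r+\e)$ when $|u-W_Y|_\infty\le r$. We fix $r$, and
take $r_1$ small, so that $\|\Lambda^{-1}\|\,\|\Lambda-\cN'(u,\l)\|\le1/2$ for
such $u$.

Next,
$$
W_Y-H*g(W_Y)=G_\kappa*\Big(\sum_yg(w_y)-g(W_Y)\Big)-(H-G_\kappa)*g(W_Y).
$$
Moreover $|\sum_yg(w_y)-g(W_Y)|\le C\sum_{y\ne y'}w_yw_{y'}$ and, by
(\ref{c0}), $B(W_Y)_y=\int W_{Y\setminus\{y\}}\zeta_y$. So (\ref{W}) and
(\ref{H3}) yield $\|\cN(W_Y,0)\|\le C\theta$. If $k=1$ the terms of order $\ell$
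are absent.

For small $r_1$, the map
$$
(u,\l)\mapsto(u,\l)-\Lambda^{-1}\big(\cN(u,\l)-(H*h,b)\big)
$$
is therefore a contraction, with constant $1/2$, of the closed ball of centre
$(W_Y,0)$ and radius $r$. Its fixed point satisfies (\ref{est}) and lies in the
interior of the ball. There $\cN'$ is invertible, with inverse of norm at most
$C$, and $\cN$ is smooth in $(u,\l,Y)$. The implicit function theorem and
uniqueness give the remaining statements.
\qed

From now on $\theta$ is below a bound depending only on $N$ and $a$, which will
be lowered finitely many times. We denote by $(u_Y,\l_Y)$ the solution of
$(P_{0,0})$ and set
$$
\rho_Y=g(u_Y)+Z_{\l_Y},\qquad F(Y)=J(\rho_Y).
$$
By uniqueness, $u_Y$ and $\rho_Y$ move with $Y$ under translations along $\A$,
and $F$ is invariant under them.

\begin{cor}\label{Cprop}
For all $k$ and all $Y\in\cK_k$,
\beq\label{uY}
|u_Y-W_Y|_\infty+|\l_Y|_\infty\le C\theta,\qquad|u_Y|\le C\omega_Y,\qquad
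|u_Y|_1\le Ck,
\eeq
\beq\label{rhoY}
0\le\rho_Y\le C\min\{\omega_Y^2,\ W_Y+\theta^2\},\qquad
\rho_Y\ge c\ \mbox{ in }\bigcup_{y\in Y}B_1(y).
\eeq
Moreover $|F|\le Ck$ on $\cK_k$, and $F$ is continuous on $\cK_k$.
\end{cor}

\proof
Relations (\ref{uY}) follow from (\ref{est}) and Lemma \ref{Ldec}. The function
$Z_{\l_Y}$ is supported in the balls $B_1(y)$ and is bounded by $C\theta$. So
(\ref{rhoY}) follows from (\ref{gpos}) and (\ref{uY}) when $\theta$ is small.
The bound on $F$ comes from $|u_Y|_1\le Ck$. Continuity follows from
(\ref{Jdiff}), since $Y\mapsto u_Y$ is continuous in $X$.
\qed

The last result of the section shows that the constraints are natural.

\begin{prop}\label{Pnat}
Let all the gaps of $Y\in\cK_k$ be larger than $L$. Then the derivative of $F$
with respect to the position of $y\in Y$ on $\A$ is
$$
\partial_yF(Y)=(\l_Y)_y\big(c_0+O(\theta)\big).
$$
In particular, if $Y$ is a critical point of $F$, then $u_Y$ solves (\ref{E}).
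\end{prop}

\proof
By (\ref{rhoY}) we can apply (\ref{dJ}), which gives
$\partial_yF=\int Z_{\l_Y}\,\partial_yu_Y$. Differentiating the constraints
$B(u_Y)=0$, we find
$$
\int\zeta_{y'}\,\partial_yu_Y=0\quad\mbox{for }y'\ne y,\qquad\qquad
\int\zeta_y\,\partial_yu_Y=\int u_Y\,\partial_1\zeta_y .
$$
Since $|u_Y-w_y|\le C\theta$ on $B_1(y)$, the last integral is
$c_0+O(\theta)$.
\qed

\section{Maximization of the constrained energy over the sets of points}

The goal of this section is to prove that, under condition $(*)$, the numbers
$$
\mu_k=\sup_{Y\in\cK_k}F(Y)
$$
are attained. They are finite by Corollary \ref{Cprop}.

We first compare the energy of a configuration with the energies of two parts of
it. Let $Y\in\cK_k$ be the disjoint union of two nonempty sets $Y'$, $Y''$. We
write $u',\l',\rho'$ and $u'',\l'',\rho''$ for the corresponding objects, and
define
$$
b=B(u'+u''),\qquad\mbox{that is,}\qquad
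b_y=\int u''\zeta_y\ \ (y\in Y'),\quad b_y=\int u'\zeta_y\ \ (y\in Y'').
$$

\begin{lemma}\label{Ltwo}
With this notation,
$$
\Big|F(Y)-F(Y')-F(Y'')+\int\rho'u''\Big|\le
C\big(|u'u''|_1+|b|_1\big)\big(|u'u''|_\infty+|b|_\infty\big).
$$
Moreover $|u'u''|_\infty+|b|_\infty\le C\theta$.
\end{lemma}

\proof
The last inequality follows from (\ref{W}) and (\ref{uY}). Let $\Omega$ be the
product on the right-hand side of the first one, without the constant. Put
$$
h=g(u')+g(u'')-g(u'+u''),\qquad\l=(\l',\l''),
$$
so that $|h|\le C|u'u''|$. The pair $(u'+u'',\l)$ solves $(P_{h,b})$ for the set
$Y$, and its distance from $(W_Y,0)$ is at most $C\theta$. It is therefore the
solution given by Proposition \ref{Psol}.

For $t\in[0,1]$ let $(u_t,\l_t)$ be the solution of $(P_{th,tb})$, and let
$\rho_t=g(u_t)+Z_{\l_t}+th$. Then $\rho_0=\rho_Y$ and $\rho_1=\rho'+\rho''$. By
(\ref{dec}) the $\rho_t$ have a common bounded integrable majorant. Since
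$B(\dot u_t)=b$, (\ref{dJ}) gives
$$
\frac d{dt}J(\rho_t)=\l_t\cdot b+t\int h\,\dot u_t .
$$
By Proposition \ref{Psol},
$|\dot u_t|_\infty+|\l_t-\l|_\infty\le C\|(h,b)\|$. Hence
\beq\label{hom}
\big|J(\rho'+\rho'')-\l\cdot b-F(Y)\big|\le C\,\Omega .
\eeq

On the other hand,
$\Phi(p+q)-\Phi(p)-\Phi(q)=g(p)q+g(q)p-\frac32p^2q^2$. Therefore
$$
J(\rho'+\rho'')=F(Y')+F(Y'')+\int\rho''u'-\int\big(g(u')u''+g(u'')u'\big)
+\frac32\int(u'u'')^2 .
$$
Subtracting $\l\cdot b=\int Z_{\l'}u''+\int Z_{\l''}u'$, we obtain
$$
J(\rho'+\rho'')-\l\cdot b=F(Y')+F(Y'')-\int\rho'u''+\frac32\int(u'u'')^2 .
$$
The last integral is at most $\Omega$, and (\ref{hom}) completes the proof.
\qed

We apply this lemma when $Y'$ lies to the left of $Y''$. For all
$x,\xi\in\R^N$, the quantity $D_-(x)+D_+(x+\xi)$ is at least $D_+(\xi)$, by the
triangle inequality. It is also at least $|x|-|\xi|$, because one of the numbers
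$D_\pm(x)$ equals $|x|$. Thus, for $t>s>0$,
\beq\label{conv}
\int e^{-t(D_-(x)+D_+(x+\xi))}dx\le C\big(1+(t-s)^{-N}\big)(1+|\xi|)^N
e^{-sD_+(\xi)} .
\eeq

\begin{lemma}\label{Lfar}
Let $Y'$ lie to the left of $Y''$, at distance $R\ge L$. Then
\beq\label{far1}
\Big|F(Y)-F(Y')-F(Y'')+\int\rho'u''\Big|\le C_*e^{-\frac43\s R},
\eeq
\beq\label{far2}
|F(Y)-F(Y')-F(Y'')|\le C_*e^{-\frac23\s R}.
\eeq
\end{lemma}

\proof
We may assume $Y'\subset\A_-$ and $Y''\subset Re+\A_+$. By (\ref{uY}),
$$
|u'(x)|\le Ce^{-\nu D_-(x)},\qquad|u''(x)|\le Ce^{-\nu D_+(x-Re)} .
$$
Hence $|u'u''|_\infty\le Ce^{-\nu R}$ and
$|b|_1\le C\sum_{n\ge0}e^{-\nu(R+n)}$. Inequality (\ref{conv}), with $t=\nu$,
$s=\frac7{10}\s$ and $\xi=-Re$, gives $|u'u''|_1\le C_*e^{-\frac23\s R}$. Now
(\ref{far1}) follows from Lemma \ref{Ltwo}. Since
$|\int\rho'u''|\le C(|u'u''|_1+|b|_1)$, so does (\ref{far2}).
\qed

The next proposition is the only place where $(*)$ is used. It plays the role
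that the slow decay of the potential has in \cite{CPS}, \cite{CMP}.

\begin{prop}\label{Pgain}
Assume $(*)$. There is $\alpha_*>0$ such that
\beq\label{gain}
\mu_{j+k}\ge\mu_j+\mu_k+\alpha_*\qquad\mbox{for all }j,k\ge1 .
\eeq
\end{prop}

\proof
Take any $Y'\in\cK_j$ and $\tilde Y\in\cK_k$. Translate them so that $0$ is the
last point of $Y'$ and the first point of $\tilde Y$. For $R\ge L$ let
$Y''=Re+\tilde Y$ and $Y=Y'\cup Y''$. Then
$$
\int\rho'u''=\int H(Re+\xi)M(\xi)\,d\xi,\qquad
M(\xi)=\int\rho_{Y'}(x)\rho_{\tilde Y}(x+\xi)\,dx ,
$$
and $M$ does not depend on $R$. By (\ref{rhoY}), and by (\ref{conv}) with
$t=\frac32\s$ and $s=\frac43\s$,
\beq\label{M}
0\le M(\xi)\le C(1+\s^{-N})(1+|\xi|)^Ne^{-\frac43\s D_+(\xi)},\qquad
M\ge c\ \mbox{ in }B_1(0).
\eeq

We claim that, for every $R_0$ larger than a constant $C_*$, there is
$R\in[R_0,R_0+C_*]$ such that
\beq\label{claim}
\int\rho'u''\le-c_*R^{-\frac{N-1}2}e^{-\s R}.
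\eeq
Once this is proved, (\ref{far1}) gives
$$
F(Y)-F(Y')-F(\tilde Y)\ge c_*R^{-\frac{N-1}2}e^{-\s R}-C_*e^{-\frac43\s R}.
$$
For a fixed large $R_0$, the right-hand side is bounded below on
$[R_0,R_0+C_*]$ by a number $\alpha_*>0$ independent of $Y'$ and $\tilde Y$.
Taking the supremum over $Y'$ and $\tilde Y$, we get (\ref{gain}).

\vspace{1mm}
{\bf Step 1: proof of (\ref{claim}) in case (I).} Here $\tau>0$ and
$\s=\s_2\le\s_1$. If $\s_2<\s_1$, then
$G_{\s_1}*G_{\s_2}=(G_{\s_2}-G_{\s_1})/(\s_1^2-\s_2^2)$. If $\s_2=\s_1$, the
behaviour of $G_{\s_1}*G_{\s_2}$ is given directly by Lemma \ref{LG} iii). In
both situations the second term of $H$ in (\ref{H}) prevails at infinity. So
there is $R_1=R_1(\d,\gamma)$ such that
$$
H(x)\le-c_*|x|^{-\frac{N-1}2}e^{-\s|x|}\qquad\mbox{for }|x|\ge R_1 .
$$
Let $R>R_1+1$. We split the integral of $H(Re+\xi)M(\xi)$ into three parts. The
ball $B_1(0)$ contributes at most $-c_*R^{-\frac{N-1}2}e^{-\s R}$. The ball
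$B_{R_1}(-Re)$ contributes at most $C_*R^Ne^{-\frac43\s R}$, by (\ref{M}) and
(\ref{H2}). Elsewhere the integrand is nonpositive. Thus (\ref{claim}) holds for
all large $R$.

\vspace{1mm}
{\bf Step 2: proof of (\ref{claim}) in case (II).} Now
$\s=\re\s_1\ge\kappa/2$ and $0<|\im\s_1|\le C\sqrt\d$. By partial fractions,
$$
H=2\re(A\,G_{\s_1}),\qquad A=\frac{\beta-\s_1^2}{\s_2^2-\s_1^2}\ne0 .
$$
We have $\xi_1+\frac43D_+(\xi)\ge\frac13|\xi|$ for all $\xi$. So (\ref{M}) gives
\beq\label{M2}
M(\xi)e^{-\s\xi_1}\le C(1+|\xi|)^Ne^{-\s|\xi|/3},
\eeq
with $C$ depending only on $N$ and $a$. Consequently the number
$\hat M=\int M(\xi)e^{-\s_1\xi_1}d\xi$ satisfies, for small $\d$,
$$
|\hat M|\ge\int Me^{-\s\xi_1}-|\im\s_1|\int|\xi|Me^{-\s\xi_1}
\ge c-C\sqrt\d\ge c/2 .
$$

Put $\Theta(R)=c_N\s_1^{\frac{N-3}2}R^{-\frac{N-1}2}e^{-\s_1R}$. By Lemma
\ref{LG} iii), for each $\xi$ the quotient $G_{\s_1}(Re+\xi)/\Theta(R)$ tends to
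$e^{-\s_1\xi_1}$ as $R\to\infty$. When $|Re+\xi|\ge1$ its modulus is at most
$C_*(1+|\xi|)^{\frac{N-1}2}e^{-\s\xi_1}$, because $|Re+\xi|\ge R+\xi_1$ and
$R\le|Re+\xi|(1+|\xi|)$. The integral of $|G_{\s_1}(Re+\xi)|M(\xi)$ over
$B_1(-Re)$ is at most $C_*R^Ne^{-\frac43\s R}=o(|\Theta(R)|)$. By dominated
convergence,
$$
\int\rho'u''=2\re\big(A\,\Theta(R)\hat M\big)+o(|\Theta(R)|).
$$
The remainder is uniform in $Y'$ and $\tilde Y$, since the majorant in
(\ref{M2}) does not depend on them. Every interval of length
$2\pi/|\im\s_1|$ contains a value of $R$ for which $A\,\Theta(R)\hat M$ is real
and negative. This proves (\ref{claim}).
\qed

\begin{prop}\label{Pmax}
Assume $(*)$. There is $R_*\ge L$ such that, for every $k\ge1$, the supremum
$\mu_k$ is attained at a set $Y_k\in\cK_k$ whose gaps are at most $R_*$.
\end{prop}

\proof
Choose $R_*\ge L$ so that the right-hand side of (\ref{far2}) is at most
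$\alpha_*/2$ for $R\ge R_*$. If $Y\in\cK_k$ has a gap larger than $R_*$, with
$j$ points on its left, then by (\ref{gain})
$$
F(Y)\le\mu_j+\mu_{k-j}+\alpha_*/2\le\mu_k-\alpha_*/2 .
$$
So $\mu_k$ is the supremum of $F$ over the sets with first point $0$ and gaps in
$[L,R_*]$. These form a compact set, on which $F$ is continuous.
\qed

\section{Behaviour of the maximizing configurations as $\d\to0$}

To apply Proposition \ref{Pnat} to the sets $Y_k$, we need to know that none of
their gaps equals $L$. We show that, as $\d\to0$, a spike at distance $L$ from
another one contributes less than the energy of an isolated spike, whatever the
number of the other spikes. This is incompatible with (\ref{gain}).

The first lemma describes a single spike. Its tail need not be small in $L^1$,
but it has a small overlap with any row of spikes.

\begin{lemma}\label{Lone}
Let $y\in\A$ and $U=u_{\{y\}}$. Then $|U|_1\le C$ and, for all $k$ and all
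$Y'\in\cK_k$,
$$
\int W_{Y'}\,|U-w_y|\le C\e .
$$
\end{lemma}

\proof
The bound on $|U|_1$ is contained in (\ref{uY}). Let $\l$ be the multiplier of
$U$. By Proposition \ref{Psol} with $k=1$, $|U-w_y|_\infty+|\l|\le C\e$. We
write
$$
U-w_y=(H-G_\kappa)*g(w_y)+H*\big(g(U)-g(w_y)+\l\zeta_y\big).
$$
Since $|g(U)-g(w_y)|\le C(|U|+w_y)|U-w_y|$, the second term has $L^1$ norm at
most $C\e$, and $W_{Y'}\le C$. For the first term, Fubini's theorem and
(\ref{H3}) give
$$
\int W_{Y'}\,\big(|H-G_\kappa|*g(w_y)\big)
=\int g(w_y)\,\big(|H-G_\kappa|*W_{Y'}\big)\le C\e .
$$
\qed

\begin{prop}\label{Psep}
There is $L_0=L_0(N,a)$ such that for every $L\ge L_0$ one can find
$\d(L)>0$ with the following property. Let $\d<\d(L)$, $\gamma\ge0$, $k\ge2$,
and let $Y\in\cK_k$ have a gap equal to $L$. Then
$$
F(Y)<\mu_{k-1}+\mu_1 .
$$
\end{prop}

\proof
Let $y,y'\in Y$ with $|y-y'|=L$. We use Lemma \ref{Ltwo} with $Y''=\{y\}$ and
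$Y'=Y\setminus\{y\}$, so that $u''=U$. By (\ref{W}) and Lemma \ref{Lone},
$$
\int W_{Y'}|U|\le\int W_{Y'}w_y+\int W_{Y'}|U-w_y|\le C\theta .
$$
Hence
$$
|u'U|_1\le\int W_{Y'}|U|+|u'-W_{Y'}|_\infty|U|_1\le C\theta,\qquad
|b|_1\le C\int W_{Y'}|U|+|b_y|\le C\theta ,
$$
and Lemma \ref{Ltwo} gives
$$
F(Y)\le\mu_{k-1}+\mu_1-\int\rho'U+C\theta^2 .
$$
By (\ref{rhoY}), $\rho'$ is nonnegative, it is at least $c$ on $B_1(y')$, and it
is at most $C(W_{Y'}+\theta^2)$. Using Lemma \ref{Lone} again, we get
$$
\int\rho'U\ge\int_{B_1(y')}\rho'w_y-C\int(W_{Y'}+\theta^2)|U-w_y|
\ge cL^{-\frac{N-1}2}e^{-\kappa L}-C\e-C\theta^2 .
$$
Since $\theta^2\le2e^{-\frac32\kappa L}+2\e$, we conclude that
$$
F(Y)-\mu_{k-1}-\mu_1\le-cL^{-\frac{N-1}2}e^{-\kappa L}
+Ce^{-\frac32\kappa L}+C\d^{1/4}.
$$
The constants depend only on $N$ and $a$. The right-hand side is negative if we
take first $L$ large and then $\d$ small.
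\qed

\begin{cor}\label{Csep}
Let $L\ge L_0$ and $\d<\d(L)$, and assume $(*)$. Then, for every $k$, all the
gaps of $Y_k$ are larger than $L$.
\end{cor}

\proof
Otherwise $\mu_k=F(Y_k)<\mu_{k-1}+\mu_1$, against (\ref{gain}).
\qed

\section{Proof of the theorems}

The sets $Y_k$ are now known to be interior maximum points of $F$, and the
existence results follow at once. The last proof shows that, when $(*)$ fails,
the forces between the spikes cannot be in equilibrium.

\vspace{3mm}
\proofof{\ref{T4}}
Given $\eta$, fix $L\ge\max\{L_0,1/\eta\}$ large, and then $\bar\d\le\d(L)$
small, so that for $\d<\bar\d$ all the smallness conditions on $\theta$ hold and
the quantity $C\theta$ in (\ref{uY}) is at most $\eta$. These choices depend only
on $N,a,\eta$. Let $\d<\bar\d$ and assume $(*)$.

By Proposition \ref{Pmax} and Corollary \ref{Csep}, the gaps of $Y_k$ lie in
$(L,R_*]$. So $Y_k$ is an interior maximum point of $F$ in $\cK_k$. By
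Proposition \ref{Pnat}, $u_k=u_{Y_k}$ solves (\ref{E}). The estimates are those
in (\ref{uY}).
\qed

\proofof{\ref{T1}}
It is enough to consider small $\eta$. Let $u_k$ be given by Theorem \ref{T4},
and put $v_k=\d\,G_{\s_1}*G_{\s_2}*g(u_k)$. Then $(u_k,v_k)$ solves $(S)$. By
Lemma \ref{LG} and (\ref{roots}),
\beq\label{uv}
|u_k|+|v_k|\le C_*\omega_{Y_k},
\eeq
so $(u_k,v_k)$ is a $(k,\eta)$-wave.

By (\ref{W}), there is $R=R(N,a)$ such that, for small $\eta$, the set
$\{u_k>w(0)/2\}$ contains $Y_k$ and is contained in
$\bigcup_{y\in Y_k}B_R(y)$. If $1/\eta>2R$, then $k$ is the largest number of
points of this set with mutual distances greater than $2R$. This number is
invariant under rigid motions, so the waves are geometrically distinct.
\qed

\proofof{\ref{T3}}
Translate each $Y_k$ so that its first point is $0$. The gaps lie in $[L,R_*]$.
By a diagonal argument, along a subsequence the $i$-th point of $Y_k$ converges
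to some $y_i\in\A_+$ for every $i$, and $L\le|y_{i+1}-y_i|\le R_*$. Then
$W_{Y_k}\to\sum_iw_{y_i}$ pointwise.

By (\ref{H2}) the functions $u_k$ are uniformly bounded and uniformly Lipschitz.
A further subsequence converges locally uniformly to a function $u$, which
solves (\ref{E}) and satisfies $|u-\sum_iw_{y_i}|\le\eta$. Define $v$ by
(\ref{H}) with $\rho=g(u)$. Passing to the limit in (\ref{uv}), we obtain
$|u|+|v|\le C_*e^{-\nu D_+}$.
\qed

\proofof{\ref{T2}}
We are in case (III), so $\tau<0$ and $\s=\s_1\in[\kappa,2\kappa]$. By (\ref{H})
and Lemma \ref{LG}, the radial derivative of $H$ satisfies
\beq\label{Hdec}
H'(t)\le G_\s'(t)<0\quad\mbox{for }t>0,\qquad
H'(t)\le-ct^{-\frac{N-1}2}e^{-\s t}\quad\mbox{for }t\ge1 .
\eeq

Suppose that $(u,v)$ is a $(k,\eta_0)$-wave with $k\ge2$ and centres
$Y=\{y_1,\ldots,y_k\}\subset\R^N$. Put $\rho=g(u)$ and $\omega=\omega_Y$. Then
$u=H*\rho$. For small $\eta_0$, Lemma \ref{Ldec} and (\ref{gpos}) give
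\beq\label{nr}
|u|\le C\omega,\qquad0\le\rho\le C\omega^2,\qquad
\rho\ge c\ \mbox{ in each }B_1(y_i).
\eeq
Let
$$
d_i=\min_{j\ne i}|y_i-y_j|\ge1/\eta_0,\qquad
Q_i=B_{\frac{12}{25}d_i}(y_i),\qquad O=\R^N\setminus\bigcup_iQ_i .
$$
Fix a smooth function $\psi$ with $\psi=1$ on $[0,\frac{12}{25}]$ and $\psi=0$ on
$[\frac12,\infty)$, and consider the vector field
$$
\Xi(x)=x-\sum_i\psi\Big(\frac{|x-y_i|}{d_i}\Big)(x-y_i).
$$
The balls $B_{d_i/2}(y_i)$ are disjoint. Hence $|D\Xi|\le C$, and $\Xi=y_i$ on
$Q_i$.

We compute $\int\rho\,\Xi\cdot\nabla u$ in two ways: first using that
$\nabla u=\nabla H*\rho$ with $\nabla H$ odd, and then using that
$\rho\nabla u=\nabla\Phi(u)$. This gives
\beq\label{vir}
\frac12\iint\rho(x)\rho(z)\big(\Xi(x)-\Xi(z)\big)\cdot\nabla H(x-z)\,dx\,dz
=-\int\Phi(u)\,{\rm div}\,\Xi .
\eeq
All the integrals converge absolutely, by (\ref{H1}) and (\ref{nr}).

The right-hand side of (\ref{vir}) has modulus at most $C\int_O\omega^3$, because
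${\rm div}\,\Xi=0$ outside $O$. On the left-hand side, by symmetry and
(\ref{H1}), the pairs $(x,z)$ with at least one point in $O$ contribute in
modulus at most
$$
C\int_O\omega(x)^2\int|x-z|\,|\nabla H(x-z)|\,\omega(z)\,dz\,dx
\le C\int_O\omega^3 .
$$
Since $3\nu\cdot\frac{12}{25}=\frac{27}{25}\s$, we have
$$
\int_O\omega^3\le\sum_i\int_{\R^N\setminus Q_i}e^{-3\nu|x-y_i|}dx
\le C\sum_id_i^{N-1}e^{-\frac{27}{25}\s d_i}.
$$

It remains to consider the sets $Q_i\times Q_j$. If $i=j$, the integrand
vanishes. If $i\ne j$, then $d_i,d_j\le|y_i-y_j|$, so
$(y_i-y_j)\cdot(x-z)\ge\frac1{25}|y_i-y_j|^2$ on $Q_i\times Q_j$. The integrand
is then nonpositive, by (\ref{Hdec}). For each $i$ choose $j$ with
$|y_i-y_j|=d_i$. By (\ref{Hdec}) and (\ref{nr}), the set
$B_1(y_i)\times B_1(y_j)$ contributes at most
$-cd_i^{-\frac{N-1}2}e^{-\s d_i}$. Therefore (\ref{vir}) implies
$$
c\sum_id_i^{-\frac{N-1}2}e^{-\s d_i}\le
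C\sum_id_i^{N-1}e^{-\frac{27}{25}\s d_i}.
$$
Since $\s\ge\kappa$ and every $d_i$ is at least $1/\eta_0$, this is impossible
when $\eta_0$ is below a bound depending only on $N$ and $a$.
\qed

\end{document}
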